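\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{co}{Corollary}[section]
\newtheorem{lm}{Lemma}[section]
\newcommand\proof{\noindent{\sl Proof. }}
\newcommand{\qed}{\hspace*{\fill}\hbox{$\Box$}\vspace{2ex}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\Spin}{{\rm Spin}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fj}{\mathfrak j}
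\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsu}{\mathfrak{su}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fspin}{\mathfrak{spin}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Homogeneous Spaces of Finite Volume -- Holonomy, Parallel Spinors and Double Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, in every signature, the local geometry of the homogeneous pseudo-Riemannian spaces of finite volume that admit a parallel spinor. Each of them is locally a double extension of a solvable metric Lie group by a semi-simple group $S$. Its metric differs from the biinvariant one at most by a left invariant symmetric form on $S$. In index at most two it is biinvariant, and this fails in index three. We also find Berger's list for these spaces: a non-symmetric irreducible restricted holonomy group is either ${\rm SO}_0(p,q)$ or the pseudo-unitary holonomy group of a flag manifold.
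\end{abstract}

\tableofcontents

\section{Introduction}

Baum and Kath \cite{BK03} study doubly extended Lie groups with three goals in mind:
\begin{enumerate}
\item to find the pseudo-Riemannian manifolds that carry parallel spinors,
\item to understand holonomy representations that are indecomposable without being irreducible,
\item to understand homogeneous spaces whose isometry group is not semi-simple.
\end{enumerate}
Their groups provide many examples, and they expect that parallel spinors in indefinite signature mostly come with non-irreducible holonomy. Here we prove a converse. Among the homogeneous spaces of finite volume, in particular among the compact ones, the doubly extended groups are essentially the only source of parallel spinors.

A Riemannian homogeneous space with a parallel spinor is Ricci-flat, hence flat \cite{AK75}. For indefinite metrics a parallel spinor only forces $\Ric^2=0$, and the Bochner argument is not available. The irreducible holonomy groups that fix a spinor are known \cite{BK99}, but no such list is available for the indecomposable ones.

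The isometry algebras of homogeneous spaces of finite volume were studied by Zeghib \cite{Zeg98} in Lorentzian signature and by Baues, Globke and Zeghib \cite{BGZ19} in general. If a solvable group acts transitively, the metric is biinvariant \cite{BG18}. The difficulty lies in the compact simple factors, on which finiteness of the volume imposes no invariance. Special holonomy has been treated in particular cases. The compact homogeneous symplectic and pseudo-K\"ahler manifolds are described in \cite{ZB80}, \cite{DG92}. Globke \cite{Glo18} showed that a compact homogeneous space with a torsion-free $G^*_{2(2)}$-structure is a flat torus, provided that the group has no compact simple factor. Invariant exceptional structures with torsion are considered in \cite{LM09}, \cite{ACFR19}. The different question of Ricci-flat compact homogeneous Lorentzian metrics is studied in \cite{Bou26} and is not addressed here.

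For a homogeneous space $M=G/H$ of finite volume and signature $(p,q)$, with no assumption on $G$, we obtain the following results.
\begin{enumerate}
\item If $M$ admits a parallel spinor, the orbits of the radical of $G$ are coisotropic. Moreover, $M$ is locally isometric to a double extension of a solvable metric Lie group by the Levi factor $\fs$ of $G$, where the bilinear form on $\fs$ need not be invariant (Theorem \ref{Tmain}).
\item The holonomy algebras and the parallel spinors of these metrics are determined in terms of those of the biinvariant ones (Theorem \ref{Thol}).
\item If the holonomy is irreducible, then $M$ is locally symmetric, or has generic holonomy, or is covered by a pseudo-K\"ahler flag manifold (Theorem \ref{TBerger}). None of the groups in the list of \cite{BK99} occurs.
\end{enumerate}
In particular, a parallel spinor forces $\dim\fs\le\min(p,q)$ and an infinite fundamental group. In index one and two the classification in \cite{BK03} therefore covers all homogeneous spaces of finite volume with parallel spinors. The assumption in Globke's theorem can be dropped (Section \ref{Ssmall}). The classification is local: we do not decide which of the models have quotients of finite volume.

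\section{Homogeneous spaces with bounded Killing fields}

Our inductions pass through subgroups that need not be closed, so we work with Lie algebras. A {\em homogeneous pair} $(\fg,b)$ is a real Lie algebra with a symmetric bilinear form $b$ such that $\ad X$ is $b$-antisymmetric for all $X$ in $\fh:=\ker b$. Then $\fh$ is a subalgebra. Let $G$ be the simply connected group with Lie algebra $\fg$. The left invariant tensor $b$ on $G$ descends to the local leaf spaces of the left invariant foliation defined by $\fh$. These are analytic pseudo-Riemannian manifolds, all locally isometric. We denote them by $M=M(\fg,b)$ and put $T=\fg/\fh$. An element of $\fg$ and its class in $T$ are denoted by the same letter. The pair is {\em effective} if $\fh$ contains no non-zero ideal of $\fg$. Dividing by such an ideal does not change $M$.

Each $X\in\fg$ defines a Killing field $X^*$. Its covariant derivative at the base point is the map $\Lambda(X)\in\fso(T)$ given by
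\begin{equation}\label{EL}
2b(\Lambda(X)Y,Z)=b([X,Y],Z)+b([Z,X],Y)+b(X,[Z,Y]).
\end{equation}
We have $\Lambda(X)=\ad X$ for $X\in\fh$, and
\begin{eqnarray}
\Lambda(X)Y-\Lambda(Y)X&=&[X,Y],\label{ET}\\
R(X,Y)&=&[\Lambda(X),\Lambda(Y)]-\Lambda([X,Y]).\label{ER}
\end{eqnarray}
The holonomy algebra $\hol$ is the smallest subspace of $\fso(T)$ that contains all $R(X,Y)$ and is stable under brackets with $\Lambda(\fg)$, see \cite[Ch.~X]{KN69}. It is an ideal in the Lie algebra $\fl$ generated by $\Lambda(\fg)$. The $\fl$-invariant subspaces and tensors of $T$ correspond to the invariant parallel distributions and tensor fields. We call them {\em parallel}.

We say that $M$ {\em admits a parallel spinor} if $\hol$ annihilates a non-zero element of the spinor module $\Delta(T)$. By analyticity this holds as soon as some open subset of $M$ carries a parallel spinor field $\psi\ne0$. Since $\Ric(X)\cdot\psi=0$, the image of the Ricci operator is then totally isotropic.

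The scalar product of two Killing fields is the function
$$\la X,Y\ra(g)=b(\Ad(g^{-1})X,\Ad(g^{-1})Y)$$
on $G$. These functions and the constants span a finite-dimensional $G$-module $W$, and
$$U\cdot\la X,Y\ra=\la[U,X],Y\ra+\la X,[U,Y]\ra,\qquad U\in\fg .$$
We call the pair {\em bounded} if all functions in $W$ are bounded. Then $G$ preserves the supremum norm, hence a Euclidean product on $W$. We obtain $W=\RR\oplus W'$, where $W'$ contains no invariant vector. The next lemma is a form of the Borel density argument used in \cite{Zim86}, \cite{BGZ19}.

\begin{lm}\label{Lvol}
The pair of a homogeneous space of finite volume is bounded.
\end{lm}
\proof The set of all $f\in W$ with $\int_M\min(|f|,1)\le\frac12{\rm vol}(M)$ is a $G$-invariant neighbourhood of $0$. It is bounded. Indeed, if $t_n\to\infty$ and $f_n\to f\ne0$, then $\int_M\min(|t_nf_n|,1)\to{\rm vol}(M)$, because the analytic function $f$ vanishes only on a null set. Hence the image of $G$ in ${\rm GL}(W)$ is bounded, and so is each function $f(g)=(g^{-1}\cdot f)(e)$. \qed

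We call an ideal $\fj\subset\fg$ {\em constant} if $\la X,Y\ra$ is constant for all $X\in\fj$, $Y\in\fg$. Let $\fa$ be the kernel of the representation of $\fg$ on $W$. It is the largest ideal that acts $b$-antisymmetrically. Parts 1 and 3 of the following proposition are essentially Theorem A of \cite{BGZ19}. We give a direct proof, which also yields part 2.

\begin{pr}\label{Pinv} Let $(\fg,b)$ be bounded.
\begin{enumerate}
\item $\la X,X'\ra$ is constant for $X,X'\in\fa$.
\item The ideal $[\fg,\fa]$ is constant.
\item $\fg/\fa$ is compact and semi-simple. In particular, $\fa$ contains the radical and the non-compact simple ideals of any Levi factor.
\end{enumerate}
\end{pr}
\proof 1. Since $X$ and $X'$ annihilate $W$,
$$Y\cdot\la X,X'\ra=\la Y,[X,X']\ra+\la[X',X],Y\ra=0 .$$

2. For $X\in\fa$ let $\sigma_X(Y,Z)$ be the $W'$-component of $\la[X,Y],Z\ra$. It is antisymmetric in $Y,Z$ and vanishes for $Z\in\fa$ by part 1. Thus $\sigma=\sigma_X$ is a $W'$-valued 2-form on $\fg/\fa$. The Jacobi identity gives
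$$\sigma_{[U,X]}(Y,Z)-\sigma_{[Y,X]}(U,Z)=-\sigma([U,Y],Z).$$
As in the Koszul formula it follows that
$$2\sigma_{[U,X]}(Y,Z)=-\sigma([U,Y],Z)+\sigma([Y,Z],U)-\sigma([Z,U],Y).$$
Therefore
\begin{eqnarray*}
\gamma(U,Y,Z):=U\cdot\sigma(Y,Z)&=&\sigma_{[U,X]}(Y,Z)+\sigma([U,Y],Z)+\sigma(Y,[U,Z])\\
&=&\textstyle\frac12\big(\sigma([U,Y],Z)+\sigma([Y,Z],U)+\sigma([Z,U],Y)\big)
\end{eqnarray*}
is totally antisymmetric. The algebra $\fg/\fa\subset\fso(W)$ has an invariant Euclidean product. Let $U,Y,Z$ run through an orthonormal basis and put $P=\sum\big(\sigma([U,Y],Z),\gamma(U,Y,Z)\big)$. The last formula shows $|\gamma|^2=\frac32P$. On the other hand, $U\cdot\sigma(Z,U)=0$ implies
$$U\cdot\gamma(U,Y,Z)=U\cdot Y\cdot\sigma(Z,U)=\gamma([U,Y],Z,U),$$
and so
$$|\gamma|^2=-\sum\big(\sigma(Y,Z),\gamma([U,Y],Z,U)\big)=\sum\big(\sigma([U,Y],Z),\gamma(Y,Z,U)\big)=P .$$
Hence $\gamma=0$. The values of $\sigma$ are then invariant vectors of $W'$, so $\sigma=0$.

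3. We have to show that the centre of $\fg/\fa$ is trivial. Let $[Z,\fg]\subset\fa$. For $X\in\fa$ the function $Z\cdot\la X,Y\ra=\la[Z,X],Y\ra+\la X,[Z,Y]\ra$ is constant by parts 1 and 2. It lies in $W'$, so it vanishes. Consequently $Z\cdot Z\cdot\la Y,Y'\ra=0$ for all $Y,Y'\in\fg$. Since $Z$ acts antisymmetrically on the Euclidean space $W$, we get $Z\in\fa$. \qed

\begin{lm}\label{Lconst}
Let $\fj$ be a constant ideal of an effective pair. Then $\Lambda(Y)X=\frac12[Y,X]$ for $X\in\fj$, $Y\in\fg$, so the image of $\fj$ in $T$ is parallel. Moreover, $\fj^\perp$ is an ideal and $[\fj,\fj^\perp]=0$.
\end{lm}
\proof For $X\in\fj$ we have $b([Z,X],Y)+b(X,[Z,Y])=0$. Together with (\ref{EL}) this gives the formula. It also shows that $\fj^\perp$ is an ideal and that the ideal $[\fj,\fj^\perp]$ lies in $\fh$. \qed

\begin{lm}\label{Lred}
Let $E\subset T$ be parallel and let $\fe\subset\fg$ be its preimage. Then $(\fe,b|_{\fe})$ is a homogeneous pair with tangent space $E/(E\cap E^\perp)$. If $(\fg,b)$ is bounded or admits a parallel spinor, the same holds for $(\fe,b|_\fe)$.
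\end{lm}
\proof The subspaces $E^\perp$ and $N=E\cap E^\perp$ are parallel. By (\ref{ET}), $\fe$ is a subalgebra. If $U$ lies in the preimage of $N$ and $Y\in\fe$, then $[U,Y]\equiv\Lambda(U)Y$ modulo $N$. So we have a homogeneous pair, and its operators (\ref{EL}) are induced by $\Lambda$. Boundedness is obviously inherited.

Let $\fp\subset\hol$ be the smallest subspace that contains $R(\fe,\fe)$ and is stable under brackets with $\Lambda(\fe)$. It induces the holonomy algebra of the new pair on $E/N$. Pair symmetry gives $R(E,E^\perp)=0$, and the Bianchi identity gives $R(E,E)E^\perp=0$. Hence $\fp$ annihilates $E^\perp$. Writing $E=N\oplus E_0$ we obtain
$$\fp\subset{\textstyle\bigwedge^2}E=\fso(E_0)\oplus(N\wedge E).$$
Let $\psi\ne0$ be annihilated by $\hol$. Choose $n_1,\dots,n_j\in N$ with $j\ge 0$ maximal such that $\psi'=n_1\cdots n_j\cdot\psi\ne0$. Then $\psi'$ is annihilated by $N$ and by $\fp$, hence by the $\fso(E_0)$-components of $\fp$. As an $\fso(E_0)$-module, $\Delta(T)$ is a sum of summands of $\Delta(E_0)$. This proves the claim. \qed

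\section{Doubly extended Lie groups with left invariant metrics}

Let $\fg_0$ be a solvable Lie algebra with an invariant scalar product $(\cdot\,,\cdot)_0$. Let $\fs$ be a semi-simple Lie algebra and $\pi$ a representation of $\fs$ by antisymmetric derivations of $\fg_0$. We allow $\fg_0=0$ and $\fs=0$. The double extension (\cite{MR85}, \cite{BK03}) is the space $\fd=\fs^*\oplus\fg_0\oplus\fs$ with the bracket
\begin{eqnarray*}
\lefteqn{[(\alpha,X,Y),(\alpha',X',Y')]=}\\
&&\big(\beta(X,X')+\ad^*(Y)\alpha'-\ad^*(Y')\alpha,\ [X,X']+\pi(Y)X'-\pi(Y')X,\ [Y,Y']\big),
\end{eqnarray*}
where $\beta(X,X')(Y)=(\pi(Y)X,X')_0$. Its radical is $\fr_\fd=\fs^*\oplus\fg_0$. For an {\em arbitrary} symmetric bilinear form $c$ on $\fs$ put
$$b_c\big((\alpha,X,Y),(\alpha',X',Y')\big)=c(Y,Y')+(X,X')_0+\alpha(Y')+\alpha'(Y).$$
We denote by $D_\pi(c)$ the simply connected group with Lie algebra $\fd$ and the left invariant metric $b_c$. The form $b_c$ is always $\fr_\fd$-invariant. It is $\fd$-invariant if $c$ is invariant, which is the case studied in \cite{BK03}. We identify $\bigwedge^2\fs^*$ with the antisymmetric elements of $\Hom(\fd/\fr_\fd,\fs^*)\subset{\rm End}(\fd)$.

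\begin{theo}\label{Thol}
There is a linear isometry $(\fd,b_c)\to(\fd,b_0)$ that identifies the holonomy algebra of $D_\pi(c)$ with
$$\ad([\fd,\fd])+\fu$$
for an $\fs$-submodule $\fu\subset\bigwedge^2\fs^*$. Consequently:
\begin{enumerate}
\item The parallel spinors of $D_\pi(c)$ correspond to those parallel spinors of the biinvariant metric $b_0$ which are annihilated by $\fu$. They include all those annihilated by $\fs^*$, in particular the ones found in {\rm\cite[Theorem 3.1]{BK03}}.
\item If the holonomy representation is completely reducible, then $\fs=0$ and $D_\pi(c)$ is flat.
\end{enumerate}
\end{theo}
\proof The form $b_c-b_0$ is pulled back from $\fd/\fr_\fd$. Hence (\ref{EL}) shows that $\Lambda(x)-\frac12\ad x$ lies in $\Hom(\fd/\fr_\fd,\fs^*)$ and vanishes for $x\in\fr_\fd$. We regard $c$ as an element of $\Hom(\fd/\fr_\fd,\fs^*)$. Then $1+\frac12c$ is an isometry from $b_c$ to $b_0$. Since $\ad(\fr_\fd)$ commutes with $\Hom(\fd/\fr_\fd,\fs^*)$, this isometry transforms $\Lambda$ into
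$$\Lambda(x)={\textstyle\frac12}\ad x+u(x),\qquad u(x)\in{\textstyle\bigwedge^2}\fs^*,\qquad u(\fr_\fd)=0 .$$

The algebra $\fl_1$ generated by $\Lambda(\fs)$ lies in $\ad(\fs)\ltimes\bigwedge^2\fs^*$ and projects onto $\ad(\fs)$. Put $\fu=\fl_1\cap\bigwedge^2\fs^*$. By the theorems of Levi and Malcev, a further conjugation by an element of $\exp\bigwedge^2\fs^*$ gives $\fl_1=\ad(\fs)+\fu$. It does not change $\ad(\fr_\fd)$. Now $u$ takes values in $\fu$, and $\fl=\ad(\fd)+\fu$. By (\ref{ER}),
$$R(x,y)\equiv-{\textstyle\frac14}\ad[x,y]\quad{\rm mod}\ \fu,$$
with equality for $x,y\in\fr_\fd$. Hence $\hol\subset\ad([\fd,\fd])+\fu$ and $\ad(\fs)\subset\hol+\fu$.

Since $\bigwedge^2\fs^*$ is abelian and has no $\fs$-invariant element, $\fu=[\ad(\fs),\fu]$ lies in the ideal $\hol$. So $\hol$ contains $\ad(\fs)$, $\ad([\fs,\fd])$ and $\ad([\fr_\fd,\fr_\fd])$. This proves the formula, and part 1 follows.

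If $\fs\ne0$, then $\ad(\fs^*)+\fu$ is a non-zero ideal of $\hol$ consisting of nilpotent maps. If $\fs=0$, all elements of $\hol$ are nilpotent. This gives part 2. \qed

These groups are characterized by the position of the radical.

\begin{pr}\label{Prec}
Let $(\fg,b)$ be effective and bounded, with Levi decomposition $\fg=\fs\ltimes\fr$. Suppose that $\fr^\perp\subset\fr+\fh$. Then $\fh\subset\fr^\perp\subset\fr$, and $M$ is locally isometric to $D_\pi(c)$, where $\fg_0=\fr/\fr^\perp$, $\pi$ is induced by $\ad$, and $c=b|_\fs$. The form $c$ is invariant under the non-compact simple ideals of $\fs$.
\end{pr}
\proof By Proposition \ref{Pinv}, $b$ is $\fr$-invariant and $b|_\fr$ is $\fg$-invariant. So $\fn=\fr\cap\fr^\perp$ is an ideal. By assumption $\fr^\perp=\fn+\fh$, hence $\fn^\perp=\fr+\fh$. For $X\in\fn$, $Y\in\fh$, $Z\in\fg$ we have
$$b(X,[Y,Z])=b([X,Y],Z)=-b(Y,[X,Z])=0.$$
Thus $\fr+\fh$ is an ideal. It acts antisymmetrically and therefore lies in $\fa$. It follows that $[\fh,\fh]\subset[\fg,\fa]\cap\fh$. For $X$ in this intersection all functions $\la X,Y\ra$ are constant and vanish at $e$, so $X=0$ by effectiveness. Hence $\fr+\fh$ is solvable, and $\fh\subset\fr^\perp=\fn$.

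The map
$$P:\fr\to\fr_\fd=\fs^*\oplus\fg_0,\qquad P(X)=\big(b(X,\cdot)|_\fs,\ X+\fn\big)$$
has kernel $\fh$. It is onto, since $\dim\fn/\fh=\dim\fs$. It is a homomorphism, since $b([X,X'],Y)=b([Y,X],X')$ for $X,X'\in\fr$ and $Y\in\fs$. The linear map $P\oplus{\rm id}_\fs$ pulls $b_c$ back to $b$.

Write the elements of $G$ as $g=su$, with $s$ in the Levi subgroup and $u$ in the radical. Then $g^{-1}dg=\Ad(u^{-1})\vartheta$ with $\vartheta=s^{-1}ds+du\,u^{-1}$. Since $b$ is $\fr$-invariant, the left invariant tensor on $G$ equals $b(\vartheta,\vartheta)$. This expression does not involve the action of $\fs$ on $\fr$, and the same formula holds on $D_\pi(c)$. Hence the submersion $su\mapsto sP(u)$ pulls back the metric of $D_\pi(c)$ to $b$ and induces a local isometry on $M$. The last assertion follows from Proposition \ref{Pinv}, 3. \qed

\begin{ex}\label{ExS}{\rm
Let $K$ be a compact semi-simple group of dimension $m$ with left invariant coframe $e^1,\dots,e^m$. For $k\ge m$ and constants $c_{ij}$ consider the metric
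$$2\sum_{i\le m}e^i\,dy_i+\sum_{i,j}c_{ij}e^ie^j+\sum_{i>m}dy_i^2$$
on $K\times\TT^k$. By Proposition \ref{Prec} this compact homogeneous space is locally $D_\pi(c)$ with abelian $\fg_0$ and $\pi=0$. It admits a parallel spinor by Theorem \ref{Thol}.

It need not be locally symmetric. Let $\fs=\fsu(2)$ with $[e_1,e_2]=e_3$ and cyclic permutations, and let $c={\rm diag}(c_1,c_2,c_3)$. Put $u_3=\frac12(c_2-c_1)$, and so on cyclically. On $\fd=\fs^*\oplus\fs$ we have $\Lambda(e_1)e_1=0$, $\Lambda(e_1)e_2=\frac12e_3+u_3e^3$ and $\Lambda(e_2)e_1=-\frac12e_3+u_3e^3$. Hence
$$R(e_1,e_2)e_2={\textstyle\frac14}e_1-{\textstyle\frac12}(3u_1+u_3)e^1,\qquad
R(e_3,e_2)e_2={\textstyle\frac14}e_3+{\textstyle\frac12}(u_1+3u_3)e^3,$$
and $(\nabla_{e_2}R)(e_1,e_2)e_2=\frac12(c_3-c_1)e^3$.}
\end{ex}

\section{Parallel $\Spin(4,3)$-structures on spaces of compact type}

A pair is of {\em compact type} if $\fg=\fk\oplus\fv$, where $\fk$ is compact semi-simple and $\fv$ is the centre. This property passes to subalgebras and quotients. The group $\Ad(G)$ is then compact. So every function obtained by evaluating an invariant tensor on Killing fields and their derivatives attains its maximum and its minimum.

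Let $\Phi$ be the 4-form on $T=\RR^{4,4}$ defining $\Spin(4,3)$. For $v,w\in T$ define $J=J_{v,w}\in\fso(T)$ by $b(JU,U')=\Phi(v,w,U,U')$, and write $|v|^2=b(v,v)$. We use three standard facts. The first two follow by complexification from the Euclidean case \cite{Bry87}.
\begin{itemize}
\item[(F1)] $J$ annihilates $v,w$, and
\begin{eqnarray*}
J^2U&=&-\big(|v|^2|w|^2-b(v,w)^2\big)U+|w|^2b(v,U)v+|v|^2b(w,U)w\\
&&-\,b(v,w)\big(b(v,U)w+b(w,U)v\big).
\end{eqnarray*}
\item[(F2)] The endomorphism $v\wedge w\mapsto J_{v,w}$ of $\bigwedge^2T=\fso(T)$ is invertible and has two eigenspaces. One is $\fspin(4,3)$. The other consists of the Clifford multiplications by vectors of $\RR^{4,3}$, so its non-zero elements have rank 4 or 8.
\item[(F3)] The weights of a compact torus of $\Spin(4,3)$ on $T$ can be written as $\pm\lambda_1,\dots,\pm\lambda_4$ with $\lambda_1+\lambda_2+\lambda_3+\lambda_4=0$.
\end{itemize}

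\begin{pr}\label{Pspin}
Let $(\fg,b)$ be a pair of compact type and of signature $(4,4)$ with $\Lambda(\fg)\subset\fspin(4,3)$. Then $\hol$ annihilates two linearly independent vectors.
\end{pr}
\proof We replace $\fg$ by a subalgebra of minimal dimension that still maps onto $T$. This does not change $M$. By minimality the pair is effective and $\fh\subset\fk$. Put
$$d=\dim\fk/\fh=8-\dim\fv,\qquad r=\rk\fh,\qquad\delta=\rk\fk-r .$$
Let $\ft$ be a Cartan subalgebra of $\fh$, and let $F\subset T$ be the subspace annihilated by $\ft$. It is non-degenerate. The weights in (F3) span $\ft^*$, so for $r\ge1$ at least $r+1$ of the $\lambda_i$ are non-zero. Therefore
\begin{equation}\label{EF}
\dim F\ge8-d+\delta,\qquad\mbox{and}\qquad\dim F\le6-2r\ \mbox{ if }r\ge1 .
\end{equation}
The form $\Phi$ is closed, and so are its contractions with central elements. Closed 1-forms vanish on $\fk$, hence
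\begin{equation}\label{Estar}
\Phi(\fv,\fv,\fv,\fk)=0 .
\end{equation}

Since $\Phi\wedge\Phi$ is a volume form, the class $[\Phi]$ has non-zero square in $H^*(\fg,\fh)=H^*(\fk,\fh)\otimes\bigwedge\fv^*$. By Cartan's theorem, $H^*(\fk,\fh)$ is the cohomology of the Koszul complex $S(\fh^*)^\fh\otimes\bigwedge P_\fk$, where $P_\fk$ is the space of primitive elements of $\fk$ \cite[Ch.~X]{GHV76}. It is thus graded by the exterior degree in $P_\fk$, and its top class has exterior degree $\delta$ \cite[\S32]{FHT01}. There are no classes of degree 1. The classes of degree $0,2,4$ have exterior degree 0, and those of degree 3 have exterior degree 1. Moreover, $H^3(\fk,\fh)$ is the space of invariant quadratic forms on $\fk$ that vanish on $\fh$.

As $[\Phi]^2\ne0$, the top class is a product of two classes of degree at most 4. This leaves the possibilities
$$\delta=0;\qquad\quad\delta=1,\ d\in\{3,5,7\},\ H^3(\fk,\fh)\ne0;\qquad\quad\delta=2,\ d=6 .$$
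Suppose that $\delta=0$ and $\fv\ne0$. Then $\dim\fv$ is even, $F=\fv$ and $\fv\perp\fk$. By (\ref{EL}), $\Lambda(\fg)\fv=0$, and the assertion holds. We now exclude all other cases.

{\em The case $\delta=0$, $d=8$.} The $\pm\lambda_i$ are the eight distinct roots of $\fk$ that are not roots of $\fh$. Each simple ideal of $\fk$ contributes some of the $\lambda_i$. These add up to zero, so there are at least three of them. Hence $\fk$ is simple. The pair $(\fk,\fh)$ is not symmetric, since otherwise $\fh$ would act irreducibly and $b$ would be definite. So three of the $\pm\lambda_i$ add up to zero. This second relation gives $\rk\fk\le2$. The only candidates with $d=8$ are the symmetric pair $(\fg_2,\fso(4))$ and the pair $(\fso(5),\ft)$. For the latter, every signed sum of the roots $x_1,x_2,x_1+x_2,x_1-x_2$ has an odd coefficient of $x_1$. This contradicts (F3).

{\em The case $\delta=1$, $d=3$.} By (\ref{EF}), $\fh=0$ and $\fg=\fsu(2)\oplus\RR^5$. The 4-form $\Phi|_\fv$ has a kernel vector $v\ne0$. By (\ref{Estar}), $\Phi(v,w,\cdot\,,\cdot)$ lies in the 3-dimensional space $\bigwedge^2\fk^*$ for all $w\in\fv$. So it vanishes for some $w\notin\RR v$, which contradicts (F2).

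{\em The case $\delta=1$, $d=5$.} Here $\fh\ne0$, and (\ref{EF}) gives $F=\fv\oplus\RR X$ with $X\in\fk$. For orthonormal $v,w\in F$ the map $J_{v,w}$ preserves $F$, and it does not vanish on $F$ by (F1). Hence $\Phi|_F\ne0$, which contradicts (\ref{Estar}).

{\em The case $\delta=1$, $d=7$.} Again $\fh\ne0$, and $r\le2$ by (\ref{EF}). A non-zero invariant quadratic form vanishes on $\fh$, so $\fk$ is not simple. For $r=1$ we would have $\dim\fk\in\{8,10\}$, and $\fk$ would be simple. Hence $r=2$, $\rk\fk=3$ and $\dim F=2$.

If $\fk=\fsu(2)^3$, then $\fh=\ft$. The three Killing forms restrict to multiples of $\lambda_1^2,\lambda_2^2,\lambda_3^2$, where $\lambda_1+\lambda_2+\lambda_3=0$. These squares are linearly independent, a contradiction.

Otherwise $\fk=\fsu(2)\oplus\fk_2$ with $\fk_2$ simple. Let $a_1B_1+a_2B_2$ be a non-trivial combination of the Killing forms that vanishes on $\fh$. The algebra $\ft$ meets $\fk_2$ non-trivially, so $a_2=0$. Hence $\fh\subset\fk_2$ and $\dim F\ge4$, again a contradiction.

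{\em The case $\delta=2$, $d=6$.} By (\ref{EF}), $r\le1$. If $r=1$, then $\fk=\fsu(2)^3$ and $\fh=\fsu(2)$. Then $\fh$ projects isomorphically onto one factor, and this factor can be omitted, contrary to minimality. Hence $\fh=0$ and $\fg=\fk_1\oplus\fk_2\oplus\fv$ with $\fk_i=\fsu(2)$ and $\dim\fv=2$.

Let $v,w$ be a basis of $\fv$ and $J=J_{v,w}$. The 2-form $b(J\cdot\,,\cdot)$ is closed and non-zero, and its kernel contains $\fv$. So there is $\eta\in\fk\setminus\{0\}$ with
$$b(JX,Y)=(\eta,[X,Y]),$$
where $(\cdot\,,\cdot)$ is an invariant Euclidean product. The kernel of $J$ is the centralizer of $\eta$, and $J$ has rank 2 or 4. By (F1) the plane $\fv$ is degenerate, and we may assume $v\perp\fv$.

We claim that $v\in\im J$. If $JU=0$, then $J_{v,U}w=0$. By (F1),
$$0=J_{v,U}^2w=b(v,U)^2w-b(v,U)b(U,w)v .$$
So $v\in(\ker J)^\perp=\im J$.

The map $A=\Lambda(v)$ annihilates $v$, $w$ and $\Phi$, hence it commutes with $J$. For every $Y$ with $JY=v$, equation (\ref{EL}) gives
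\begin{equation}\label{Eneq}
2b(A\eta,Y)=b(JY,[Y,\eta])=-([Y,\eta],[Y,\eta])\ne0 .
\end{equation}

If $|w|^2\ne0$, then $\im J^2=\RR v$ by (F1), and we can choose $Y\in\im J=(\ker J)^\perp$. Since $A\eta\in\ker J$, this contradicts (\ref{Eneq}). So $\fv$ is totally isotropic, $J^2=0$, and $\fv\subset\im J$.

If $J$ has rank 4, then $\ker J=\im J$ and $\eta=JZ$ for some $Z$. We get $b(A\eta,Y)=-b(AZ,v)=b(Z,Av)=0$, which again contradicts (\ref{Eneq}).

If $J$ has rank 2, we may assume $\eta\in\fk_1$. Then $\im J=\fv$ and $\fk_2\subset\ker J=\fv^\perp$. The map $J$ is a multiple of $v\wedge w$, so $v\wedge w\in\fspin(4,3)$ by (F2). This means
$$b(v,\cdot)\wedge\iota_w\Phi=b(w,\cdot)\wedge\iota_v\Phi .$$
The forms $b(v,\cdot)$, $b(w,\cdot)$ vanish on $\fk_2\oplus\fv$ and are linearly independent on $\fk_1$. Inserting one vector of $\fk_1$ and three of $\fk_2$ we obtain $\Phi(\fv,\fk_2,\fk_2,\fk_2)=0$. But $H^4(\fg)=\fv^*\otimes(\bigwedge^3\fk_1^*\oplus\bigwedge^3\fk_2^*)$. Hence $[\Phi]\in\fv^*\otimes\bigwedge^3\fk_1^*$ and $[\Phi]^2=0$, a contradiction. \qed

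\section{Irreducible holonomy}

We use Berger's list as stated in \cite{BK99}. An irreducible holonomy algebra of a manifold that is not locally symmetric is one of
$$\begin{array}{c}
\fso(p,q),\quad\fu(p,q),\quad\fsu(p,q),\quad\fsp(p,q),\quad\fg_2,\quad\fg^*_{2(2)},\quad\fspin(7),\quad\fspin(4,3),\\[0.5ex]
\fsp(p,q)\oplus\fsp(1),\quad\fsp(n,\RR)\oplus\fsl(2,\RR)\quad\mbox{(both in dimension at least 8)},
\end{array}$$
or one of the complex algebras $\fso(n,\CC)$, $\fsp(n,\CC)\oplus\fsl(2,\CC)$, $\fg_2^\CC$, $\fspin(7)^\CC$.

\begin{pr}\label{Pirr}
Let $(\fg,b)$ be an effective pair of compact type with $\dim T\ge2$. Suppose that $\fl$ acts irreducibly on $T$. Then we are in one of the following cases:
\begin{enumerate}
\item $\fg=\fk$, $\fh$ is the centralizer of an element of $\fk$, and the metric is pseudo-K\"ahler with non-degenerate Ricci tensor.
\item $M$ is locally symmetric and $\hol$ is irreducible.
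\item $\hol=\fso(T)$.
\end{enumerate}
In none of these cases does $M$ admit a parallel spinor.
\end{pr}
\proof The last assertion follows from the first one. In cases 1 and 2 the Ricci tensor is non-degenerate, and $\fso(T)$ annihilates no spinor. The commutant of $\fl$ in ${\rm End}(T)$ is a division algebra that is stable under taking adjoints.

{\em Step 1.} Suppose that the commutant contains an antisymmetric element $I\ne0$. After rescaling, $I^2=-1$, and the metric is pseudo-K\"ahler. We argue as in \cite{ZB80}, \cite{DG92}. The K\"ahler form is a closed 2-form $\omega$ on $\fg$ with kernel $\fh$. Hence $\omega(\fk,\fv)=0$ and $\omega|_\fk=(\eta,[\cdot\,,\cdot])$ for some $\eta\in\fk$. By effectiveness, $\fh$ is the centralizer of $\eta$ in $\fk$. It contains a Cartan subalgebra of $\fk$, so $\fv\perp\fk$ and $\Lambda(\fg)\fv=0$. Thus $\fv=0$, and $M$ is locally a flag manifold with an invariant complex structure.

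The Ricci form depends only on this complex structure and on the invariant volume form. It therefore equals the Ricci form of the invariant K\"ahler--Einstein metric, which is positive \cite[Ch.~8]{Bes87}. We are in case 1.

{\em Step 2.} Otherwise all elements of the commutant are symmetric, so it is commutative. Suppose that it equals $\CC$. Then $b$ is the real part of a holomorphic metric, and the fields $X^*$ are holomorphic. The functions $\la X,Y\ra$ are pluriharmonic and attain their maximum, so they are constant. Hence $\fh=0$ and $\Lambda=\frac12\ad$. By irreducibility $\fg$ is compact simple. Its adjoint representation has commutant $\RR$, a contradiction. From now on the commutant is $\RR$.

{\em Step 3.} We show that $\hol=\fl$, adapting an argument of Kostant \cite{Kos55}. The irreducible algebra $\fl$ is reductive, so $\fl=\hol\oplus\fc$ for an ideal $\fc$. By (\ref{ER}) the $\fc$-component $\rho$ of $\Lambda$ is a homomorphism, and it is onto. The antisymmetric maps in $\rho(\fv)$ commute with $\fl$ and hence vanish. So $\fc=\rho(\fk)$ is semi-simple, and it is orthogonal to $\hol$ with respect to the trace form.

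Let $X_i$ be an orthonormal basis of $\fk$ for an invariant Euclidean product. Choose $Z\in\fg$ with class $\sum\rho(X_i)X_i\in T$. By (\ref{ET}) and the invariance of $\sum X_i\otimes X_i$,
$$\Lambda(Y)Z=\sum\Big(\rho([Y,X_i])X_i+\rho(X_i)[Y,X_i]+\rho(X_i)\Lambda(X_i)Y\Big)=\sum\rho(X_i)\Lambda(X_i)Y .$$
In particular $Z$ normalizes $\fh$, and $\Lambda(Z)-\ad Z=\sum\rho(X_i)\Lambda(X_i)$ on $T$. The left hand side has trace zero. The right hand side has trace $\sum\tr\rho(X_i)^2$, which is negative unless $\fc=0$.

So $\hol$ is irreducible with commutant $\RR$. Assume that we are not in case 2 or 3.

{\em Step 4.} Suppose that $\hol$ is $\fg_2$ or $\fspin(7)$. Then the metric is definite and Ricci-flat. By the Bochner formula and the maximum principle all $X^*$ are parallel, which is absurd. The algebra $\fspin(4,3)$ is excluded by Proposition \ref{Pspin}. The same proposition, applied to $M\times\RR$, excludes $\fg^*_{2(2)}$.

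{\em Step 5.} It remains to treat the two quaternionic algebras. Let $Q\subset\hol$ be the ideal $\fsp(1)$ or $\fsl(2,\RR)$. The $Q$-component of the curvature satisfies
$$\tr\big(R^Q(U,V)\,q\big)=\kappa\,b(qU,V),\qquad q\in Q,$$
for a constant $\kappa\ne0$. See \cite[Ch.~14]{Bes87}; the formula depends only on the complexification. Let $\mu_X$ be the $Q$-component of $\nabla X^*$, the moment map of \cite{GL88}. Then $\nabla_U\mu_X=R^Q(U,X^*)$. The function $f_X=-\tr\mu_X^2$ satisfies
\begin{equation}\label{Edf}
df_X(U)=2\kappa\,b(U,\mu_XX^*).
\end{equation}
The square of an element of $Q$ is a scalar. So $X^*$ vanishes at each critical point where $f_X\ne0$. After conjugation this point is the base point, and $X\in\fh$. The eigenvalues of $\Lambda(X)$ are then imaginary. They come in pairs $a\pm m$, where $\pm m$ are the eigenvalues of $\mu_X$. Hence $m$ is imaginary and $f_X>0$ at this point. Applying this at a minimum, we see that $f_X\ge0$ everywhere.

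Let $Q=\fsl(2,\RR)$. The form $-\tr q^2$ has only one positive direction, so the $Q$-components of $\Lambda(\fg)$ span at most a line. But they generate $Q$, a contradiction.

Let $Q=\fsp(1)$, with standard basis $I_1,I_2,I_3$, and let $X\ne0$. Then $\mu_X\not\equiv0$, and $X^*$ vanishes at a maximum of $f_X$. By (\ref{Edf}) the Hessian there is $2\kappa\,b(U,\mu_X\Lambda(X)U)\le0$. We add these inequalities for $U,I_1U,I_2U,I_3U$. The part of $\Lambda(X)$ that commutes with $Q$ drops out, and we obtain $\kappa\,b(U,U)\ge0$ for all $U$. So $b$ is definite.

Moreover, every element of $\fg$ is conjugate to an element of $\fh$. Hence $\fv=0$ and $\rk\fh=\rk\fk$, so $\fh$ generates a closed subgroup. Thus $M$ is locally a compact homogeneous Riemannian quaternionic K\"ahler manifold. It is symmetric by a theorem of Alekseevskii \cite{Ale68}, contrary to our assumption. \qed

\begin{theo}\label{TBerger}
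Let $M$ be a homogeneous pseudo-Riemannian space of finite volume and signature $(p,q)$, $p+q\ge2$, whose holonomy algebra is irreducible. Then one of the following holds:
\begin{enumerate}
\item $M$ is locally symmetric.
\item $\hol=\fso(p,q)$.
\item $\hol=\fu(p/2,q/2)$, and $M$ is finitely covered by a flag manifold.
\end{enumerate}
\end{theo}
\proof Let $(\fg,b)$ be the effective pair of $M$. It is bounded by Lemma \ref{Lvol}. By Proposition \ref{Pinv} and Lemma \ref{Lconst} the image of $\fj=[\fg,\fa]$ in $T$ is parallel.

If $\fj\ne0$, this image is $T$. Then $\fh=\fj^\perp$ is an ideal, so $\fh=0$ and $\fj=\fg$. The metric is biinvariant, hence locally symmetric.

If $\fj=0$, then $\fa$ is central and the pair is of compact type. We apply Proposition \ref{Pirr} and note that the pseudo-unitary algebra is the only pseudo-K\"ahler algebra in Berger's list that allows $\Ric\ne0$. \qed

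\section{Spaces of compact type with parallel spinors}

\begin{pr}\label{Pcomp}
Let $(\fg,b)$ be an effective pair of compact type that admits a parallel spinor. Then $\fh=0$ and $\fv^\perp\subset\fv$.
\end{pr}
\proof We use induction on $\dim T$. For $\dim T\le1$ the algebra $\fh$ acts trivially on $T$, so $\fh=0$ and $\fg=\fv$. Let $\dim T\ge2$. By Proposition \ref{Pirr} there is a proper parallel subspace $E\ne0$.

Assume first that no non-zero parallel subspace is totally isotropic. Then all parallel subspaces are non-degenerate. So $\fl$ acts completely reducibly, and so does its ideal $\hol$. Locally, $M$ is the product of the spaces associated with $E$ and $E^\perp$ in Lemma \ref{Lred}. By the induction hypothesis and Proposition \ref{Prec}, both factors are locally of the form $D_\pi(c)$. They are flat by Theorem \ref{Thol}, 2.

On a flat space the Hessian of $\la X,Y\ra$ is parallel. The function has a maximum and a minimum, so its Hessian vanishes and it is constant. Hence $b$ is invariant and $\fh=0$. Now $0=R(X,Y)=-\frac14\ad[X,Y]$ gives $\fg=\fv$.

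Now let $N\ne0$ be a totally isotropic parallel subspace. Let $\fn\subset\fe\subset\fg$ be the preimages of $N\subset N^\perp$. We show that $\fe$ is an ideal.

For $Y\in\fe$, equation (\ref{ET}) gives $\Lambda(Y)Z\equiv[Y,Z]$ modulo $N^\perp$. Hence $\rho(Y)=\Lambda(Y)|_N$ is the representation of $\fe$ dual to $\fg/\fe$. In particular, it preserves a Euclidean product. By (\ref{ET}) the projection $\fn\to N$ is a surjective 1-cocycle for $\rho$. Let $N'$ be the orthogonal complement of the $\fn$-invariant vectors in $N$. Since $\fn$ is reductive, $H^1(\fn,N')=0$. So the $N'$-component of the cocycle has the form $U\mapsto\rho(U)x$ with $x\in N'$. Its values are orthogonal to $x$, and surjectivity forces $x=0$ and $N'=0$. Thus $\rho(\fn)=0$, that is,
\begin{equation}\label{En}
[\fn,\fg]\subset\fe,\qquad[\fn,\fn]\subset\fh .
\end{equation}

Let $U\in\fn$, $Y\in\fe$, $Z\in\fg$. By (\ref{EL}), the equation $b(\Lambda(Z)U,Y)=0$ reads
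$$b([U,Y],Z)+b(Y,[U,Z])=b(U,[Y,Z]).$$
Put $\varphi_t=\exp(t\ad U)$. Using (\ref{En}) we obtain
$$\frac d{dt}\,b(\varphi_tY,\varphi_tZ)=b(U,\varphi_t[Y,Z])=b(U,[Y,Z]).$$
A bounded function with constant derivative is constant. Hence $[Y,Z]\in\fn^\perp=\fe$, and $\fe$ is an ideal.

By Lemma \ref{Lred} the induction hypothesis applies to the effective quotient of $(\fe,b|_\fe)$. It shows first that the kernel $\fn$ is an ideal of $\fe$. Since $\fg$ is reductive, $\fn$ is an ideal of $\fg$. It is abelian by (\ref{En}) and effectiveness. So $\fh\subset\fn\subset\fv$, and therefore $\fh=0$.

Finally, let $X\in\fv^\perp$. Then $X\in\fn^\perp=\fe$, and $X$ is orthogonal to the centre $(\fv\cap\fe)/\fn$ of $\fe/\fn$. The induction hypothesis gives $X\in\fv$. \qed

Since $\dim\fv^\perp=\dim\fk$, Proposition \ref{Pcomp} and Example \ref{ExS} give the following.

\begin{co}\label{Ccomp}
Let a compact connected group act transitively and isometrically on a pseudo-Riemannian manifold $M$ with a parallel spinor. Then $M$ is finitely covered by a group $K\times\TT^k$, where $K$ is semi-simple and $k\ge\dim K$. All these groups occur.
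\end{co}

\section{Homogeneous spaces of finite volume with parallel spinors}

\begin{theo}\label{Tmain}
Let a connected Lie group $G$ act effectively, transitively and isometrically on a pseudo-Riemannian manifold $M$ of signature $(p,q)$, and let $\fg=\fs\ltimes\fr$ be a Levi decomposition. Suppose that $M$ has finite volume or, more generally, that its pair is bounded. If $M$ admits a parallel spinor, then the following hold.
\begin{enumerate}
\item $\fh\subset\fr^\perp\subset\fr$. The normal spaces of the orbits of the radical form a parallel totally isotropic distribution of rank $\dim\fs$. In particular,
$$\dim\fs\le\min(p,q).$$
\item $M$ is locally isometric to the double extension $D_\pi(c)$ of the solvable metric Lie algebra $\fg_0=\fr/\fr^\perp$ by $\fs$. The form $c$ is invariant under the non-compact simple ideals of $\fs$.
\item The holonomy algebra and the local parallel spinors of $M$ are given by Theorem {\rm\ref{Thol}}.
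\end{enumerate}
\end{theo}
\proof The subspace $\fs^*\subset\fd$ is parallel. By Proposition \ref{Prec} it therefore suffices to prove $\fr^\perp\subset\fr+\fh$ for every effective bounded pair with a parallel spinor. We use induction on $\dim T$ and consider the constant ideal $\fj=[\fg,\fa]$.

If $\fj=0$, the pair is of compact type by Proposition \ref{Pinv}, and Proposition \ref{Pcomp} applies.

Suppose that $\fj\ne0$ and $\fj\cap\fr=0$. Then $\fj$ is semi-simple. By Lemma \ref{Lconst} the ideal $\fj\cap\fj^\perp$ is abelian, hence zero. So $\fj$ defines a non-degenerate parallel subspace of $T$. On this local factor the Ricci tensor is $-\frac14$ times the Killing form of $\fj$. This is impossible, because the image of the Ricci operator is totally isotropic.

It remains to consider $\fj_0=\fj\cap\fr\ne0$. By Lemma \ref{Lconst}, $\fe=\fj_0^\perp$ is an ideal and is the preimage of a parallel subspace. This subspace is proper, since $\fj_0\not\subset\fh$. The radical of $\fe$ is $\fr\cap\fe$, and the kernel of $b|_\fe$ is $\fe\cap(\fj_0+\fh)$. Let $X\in\fr^\perp$. Then $X\in\fe$ and $X\perp\fr\cap\fe$. By Lemma \ref{Lred} the induction hypothesis applies to the effective quotient of $(\fe,b|_\fe)$. It gives
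$$X\in(\fr\cap\fe)+\fj_0+\fh\subset\fr+\fh .$$
\qed

\begin{co}\label{Cmain}
Let $M$ be a homogeneous space of finite volume and positive dimension that admits a parallel spinor.
\begin{enumerate}
\item If the holonomy algebra acts completely reducibly, then $M$ is flat.
\item If $\fs$ has no compact simple ideal, then $M$ is locally isometric to a Lie group with biinvariant metric.
\item The fundamental group of $M$ is infinite.
\end{enumerate}
\end{co}
\proof Parts 1 and 2 follow from Theorems \ref{Tmain} and \ref{Thol}. If $\pi_1(M)$ were finite, the universal covering would be a simply connected homogeneous space of finite volume. By \cite{BGZ19} a compact semi-simple group acts transitively and isometrically on such a space. For this group $\fr=0$, which contradicts Theorem \ref{Tmain}, 1. \qed

\section{Spaces of small index and small dimension}\label{Ssmall}

\begin{co}\label{Cindex}
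Let $M=G/H$ be a homogeneous space of finite volume with $\min(p,q)\le2$, where $G$ is connected and effective. Then $M$ admits a parallel spinor if and only if $G$ is solvable. In this case $H$ is a lattice and the metric comes from a biinvariant metric on $G$.
\end{co}
\proof A parallel spinor gives $\dim\fs\le2$, so $\fs=0$. If $G$ is solvable, then $\fa=\fg$, so $b$ is invariant and $\fh=0$; this is the theorem of \cite{BG18}. The algebra $\hol=\ad([\fg,\fg])$ then consists of nilpotent elements of $\fso(T)$. By Engel's theorem it annihilates a spinor. \qed

Up to the sign of the metric, the universal covering of such a space is a product of a flat factor and of solvable groups from Tables 1 and 2 of \cite{BK03}. The metrics on $S^3\times\TT^3$ in Example \ref{ExS} show that the bound on the index is sharp.

\begin{co}
A compact homogeneous space with an invariant torsion-free $G^*_{2(2)}$-structure is a flat torus.
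\end{co}
\proof The structure gives a parallel spinor that is not annihilated by any non-zero vector. Suppose that $\fs\ne0$. By Theorem \ref{Tmain}, $\dim\fs=3$, $\dim\fg_0=1$ and $\pi=0$. The holonomy algebra then contains that of the cotangent group of $\fs$. By \cite[Theorem 4.2]{BK03} the latter fixes only one line of spinors, and this line is annihilated by $\fs^*$. This is a contradiction. So $G$ is solvable, and the theorem of \cite{Glo18} applies. \qed

The following table lists the possibilities left by Theorem \ref{Tmain} for index at most 5. This range contains all spaces of dimension at most 11.

\begin{center}
{\bf Table 1: Homogeneous spaces of finite volume with parallel spinors, $\min(p,q)\le5$}\\[2ex]
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|l|l|}
\hline
$\fs$ & $\min(p,q)$ & local model & geometry\\ \hline\hline
$0$ & any & solvable metric Lie group & locally symmetric\\ \hline
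$\fsl(2,\RR)$ & $\ge3$ & $D_\pi(c)$, $c$ invariant & locally symmetric\\ \hline
$\fsu(2)$ & $\ge3$ & $D_\pi(c)$, $c$ arbitrary & in general not symmetric\\ \hline
\end{tabular}
\end{center}

\begin{thebibliography}{ACFR19}

\bibitem[ACFR19]{ACFR19}
D.~Alekseevsky, I.~Chrysikos, A.~Fino, and A.~Raffero.
Homogeneous 8-manifolds admitting invariant Spin(7)-structures. arXiv:1904.00643, 2019.

\bibitem[AK75]{AK75}
D.V. Alekseevskii and B.N. Kimel'fel'd.
Structure of homogeneous Riemann spaces with zero Ricci curvature.
{\em Funct. Anal. Appl.}, 9:97--102, 1975.

\bibitem[Ale68]{Ale68}
D.V. Alekseevskii. Compact quaternion spaces.
{\em Funct. Anal. Appl.}, 2:106--114, 1968.

\bibitem[Bes87]{Bes87}
A.L. Besse. {\em Einstein Manifolds}. Springer, 1987.

\bibitem[BG18]{BG18}
O.~Baues and W.~Globke.
Rigidity of compact pseudo-Riemannian homogeneous spaces for solvable Lie groups.
{\em Int. Math. Res. Not.}, 2018.

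\bibitem[BGZ19]{BGZ19}
O.~Baues, W.~Globke, and A.~Zeghib.
Isometry Lie algebras of indefinite homogeneous spaces of finite volume.
{\em Proc. London Math. Soc.}, 119, 2019. arXiv:1803.10436.

\bibitem[BK99]{BK99}
H.~Baum and I.~Kath.
Parallel spinors and holonomy groups on pseudo-Riemannian spin manifolds.
{\em Ann. Glob. Anal. Geom.}, 17:1--17, 1999.

\bibitem[BK03]{BK03}
H.~Baum and I.~Kath.
Doubly extended Lie groups -- curvature, holonomy and parallel spinors.
{\em Diff. Geom. Appl.}, 19:253--280, 2003. arXiv:math/0203189.

\bibitem[Bou26]{Bou26}
M.~Boucetta.
Ricci-flat compact homogeneous Lorentzian manifolds: structural results and flatness in dimensions up to six. arXiv:2612.13317, 2026.

\bibitem[Bry87]{Bry87}
R.L. Bryant. Metrics with exceptional holonomy.
{\em Ann. of Math.}, 126:525--576, 1987.

\bibitem[DG92]{DG92}
J.~Dorfmeister and Z.D. Guan.
Classification of compact homogeneous pseudo-K\"ahler manifolds.
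{\em Comment. Math. Helv.}, 67:499--513, 1992.

\bibitem[FHT01]{FHT01}
Y.~F\'elix, S.~Halperin, and J.-C. Thomas.
{\em Rational Homotopy Theory}. Springer, 2001.

\bibitem[GHV76]{GHV76}
W.~Greub, S.~Halperin, and R.~Vanstone.
{\em Connections, Curvature, and Cohomology}, volume III. Academic Press, 1976.

\bibitem[GL88]{GL88}
K.~Galicki and H.B. Lawson.
Quaternionic reduction and quaternionic orbifolds.
{\em Math. Ann.}, 282:1--21, 1988.

\bibitem[Glo18]{Glo18}
W.~Globke. On compact homogeneous ${\rm G}_{2(2)}$-manifolds. arXiv:1808.10160, 2018.

\bibitem[KN69]{KN69}
S.~Kobayashi and K.~Nomizu.
{\em Foundations of Differential Geometry}, volume II. Interscience, 1969.

\bibitem[Kos55]{Kos55}
B.~Kostant.
Holonomy and the Lie algebra of infinitesimal motions of a Riemannian manifold.
{\em Trans. Amer. Math. Soc.}, 80:528--542, 1955.

\bibitem[LM09]{LM09}
H.V. L\^e and M.~Munir.
Classification of compact homogeneous spaces with invariant $G_2$-structures. arXiv:0912.0169, 2009.

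\bibitem[MR85]{MR85}
A.~Medina and Ph. Revoy.
Alg\`ebres de Lie et produit scalaire invariant.
{\em Ann. Sci. \'Ecole Norm. Sup.}, 18:553--561, 1985.

\bibitem[ZB80]{ZB80}
P.B. Zwart and W.M. Boothby.
On compact homogeneous symplectic manifolds.
{\em Ann. Inst. Fourier}, 30:129--157, 1980.

\bibitem[Zeg98]{Zeg98}
A.~Zeghib. Sur les espaces-temps homog\`enes.
{\em Geom. Topol. Monogr.}, 1:551--576, 1998.

\bibitem[Zim86]{Zim86}
R.J. Zimmer.
On the automorphism group of a compact Lorentz manifold and other geometric manifolds.
{\em Invent. Math.}, 83:411--424, 1986.

\end{thebibliography}

\end{document}
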